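\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[A short proof of a quadratic inverse sieve theorem]
{A short proof of the sharp inverse theorem for the quadratic large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N35, 11B30}
\keywords{Inverse sieve problem, quadratic residues, sieve weights}

\begin{document}
\begin{abstract}
Croot, Mao, Pohoata and Yip showed that a set $A\subseteq[N]$ of size
$\gg\sqrt N$ meeting at most $p/2+O(1)$ classes modulo each prime
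$p\le\frac14\log N$ shares at least $\exp(c\sqrt{\log N}/\log\log N)$
elements with the image of some quadratic $m\pm x^2$. We give a short
proof, with $c=1/5$. A single maximization at each prime produces two
weights, one for each sign, which together gain at every occupied
residue class.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a subset of $[N]=\{1,\ldots,N\}$, and write $A_p$ for its
reduction modulo a prime $p$. If $|A_p|\le p/2+O(1)$ for all $p$, then
both the large sieve \cite{Montgomery} and the larger sieve
\cite{Gallagher} show that $|A|\ll\sqrt N$, and the squares attain this
order of magnitude. The quadratic inverse sieve conjecture predicts that
any such set of size $\gg\sqrt N$ has a positive proportion of its
elements in the image of one rational quadratic. For the conjecture and
related results, see \cite{CrootLev,HV,Walsh,GreenHarper}.

One measure of progress towards it is the quantity
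\[
 M(A)=\max_{m\in\Z,\ \varepsilon=\pm1}
 \bigl|A\cap\{m+\varepsilon x^2:x\in\Z\}\bigr|.
\]
For the sets in the conjecture, Hanson \cite[Corollary~1.3]{Hanson}
obtained $M(A)\gg\log N$ by estimating the additive energy between $A$
and the squares. Croot, Mao, Pohoata and Yip \cite[Theorem~1.2]{CMPY}
went much further, using only small primes. The purpose of this note is
to give a simpler proof of their theorem. We state it with $1/5$ in
place of their unspecified constant $c(\alpha,C)$.

\begin{theorem}[Croot--Mao--Pohoata--Yip]\label{thm:main}
Let $\alpha>0$ and $C\ge0$, and let $N$ be sufficiently large in terms
of $\alpha$ and $C$. If $A\subseteq[N]$ has at least $\alpha\sqrt N$
elements, and $|A_p|\le p/2+C$ for all primes $p\le\frac14\log N$, then
\[
 M(A)\ge\exp\left(\frac{\sqrt{\log N}}{5\log\log N}\right).
\]
\end{theorem}

By \cite[Theorem~1.3]{CMPY}, only the constant in the exponent can be
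improved. We deduce Theorem~\ref{thm:main} from an explicit sieve
inequality, which assumes nothing about the sizes of $A$ and $A_p$.

\begin{theorem}\label{thm:sieve}
Let $A\subseteq[N]$ be nonempty, and let $Q$ be a product of distinct
primes congruent to $3$ modulo $4$. Then
\[
 M(A)\ge\frac{|A|}{2(\sqrt N+Q)}
 \prod_{p\mid Q}\left(1+\frac1{\sqrt{|A_p|}}-\frac1{\sqrt p}\right).
\]
\end{theorem}

We keep the framework of \cite{CMPY}: shifts of $\pm x^2$ are weighted
modulo primes $p\equiv3\pmod4$, the weights are multiplied together, and
a double count returns to the integers. In that paper the local weights
depend on how $A$ is distributed among its residue classes, and they
gain only on logarithmic average. Obtaining this gain takes
second-moment estimates, a change of measure, and a Taylor expansion
with an optimized parameter \cite[Lemma~3.1 and Proposition~3.2]{CMPY}.
The primes are then sorted by sign, and their gains are combined by
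Jensen's inequality.

Lemma~\ref{lem:local} replaces all of these steps. Its weights depend
only on the set $A_p$, it treats the two signs together, and its
conclusion holds at every point of $A_p$, so the local gains simply
multiply. The lemma rests on the first-order condition for maximizing a
product of coordinates over a convex set. This device is classical: it
underlies Nash's bargaining solution \cite{Nash}, Lozanovskii's
factorization theorem \cite{Lozanovskii}, and the characterization of
log-optimal portfolios \cite[Section~16.2]{CoverThomas}. The new
observation is that, for the problem attached to $+x^2$, the first-order
condition hands us the weight for $-x^2$.

The proof of Theorem~\ref{thm:sieve} is self-contained. To deduce
Theorem~\ref{thm:main} we quote only the prime number theorem for the
class $3$ modulo $4$.

\medskip
\noindent\textbf{Notation.}
Throughout, $p$ is a prime, $\F_p=\Z/p\Z$, and $\E$ is the uniform
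average over all residue classes to the modulus in use. A \emph{weight
modulo $d$} is a function $w:\Z/d\Z\to[0,\infty)$ with $\E w=1$; we also
view it as a periodic function on $\Z$. To a pair of weights $w_+,w_-$
modulo $d$ we attach the nonnegative functions
\[
 Z_\varepsilon(a)=\E_{x\bmod d}\,w_\varepsilon(a-\varepsilon x^2)
 \qquad(\varepsilon=\pm1).
\]

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:outline} motivates the choice of weights, and
Section~\ref{sec:proof} contains the complete proofs.

\section{Outline of the proof}\label{sec:outline}
For weights to a modulus at most $\sqrt N$, double counting gives
$M(A)\gg N^{-1/2}\sum_{a\in A}Z_\varepsilon(a)$ for both signs. It is
therefore enough to make the product $Z_+Z_-$ large on $A$. This product
factors under the Chinese remainder theorem, so we can work with one
prime $p\equiv3\pmod4$ at a time. We aim for $Z_+Z_-\ge1+c/\sqrt p$ on
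$A_p$.

Let $\chi$ be the Legendre symbol modulo $p$. Since its translates are
almost orthogonal, the choice
\[
 w_-(s)=1-\sum_{b\in A_p}u(b)\chi(b-s)
 \qquad\text{gives}\qquad
 Z_-(a)=1+u(a)-\frac1p\sum_{b\in A_p}u(b)
\]
for $a\in A_p$. The constant coefficients $u=p^{-1/2}$ would give the
desired gain, but then $w_-$ may take negative values. (The character
sum with constant coefficients appears in the proof of
\cite[Proposition~4.1]{CMPY}, where it is truncated.)

We instead let $u$ vary. We first choose $w_+$ to maximize the product
over $A_p$ of the values of $f=Z_+-1+p^{-1/2}$, and then take
$u=1/(|A_p|f)$. Maximality forces $w_-$ to be positive. Moreover, $u$ is
large wherever $f$ is small, so $Z_-$ makes up for any loss in $Z_+$.

\section{Pointwise amplification}\label{sec:proof}
\subsection{A pair of local weights}
Fix $p\equiv3\pmod4$, and let $\chi$ be the Legendre symbol modulo $p$.
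For $a,b\in\F_p$ we have the standard identities
\begin{equation}\label{eq:orth}
 \E_s\chi(a-s)=0,\qquad
 \E_s\chi(a-s)\chi(b-s)=\mathbf1_{a=b}-\frac1p.
\end{equation}
The second is clear for $a=b$. For $a\ne b$ it holds because
$s\mapsto(a-s)/(b-s)$ is a bijection from $\F_p\setminus\{b\}$ to
$\F_p\setminus\{1\}$. As $\chi(-1)=-1$, the equation
$a-\varepsilon x^2=s$ has $1+\varepsilon\chi(a-s)$ solutions $x\in\F_p$.
Every pair of weights modulo $p$ therefore satisfies
\begin{equation}\label{eq:Z}
 Z_\varepsilon(a)=1+\varepsilon\,\E_s\,w_\varepsilon(s)\chi(a-s).
\end{equation}

\begin{lemma}\label{lem:local}
Let $p\equiv3\pmod4$, and let $\Gamma\subseteq\F_p$ have $n\ge1$
elements. There are weights $w_+,w_-$ modulo $p$ such that
\[
 Z_+(a)Z_-(a)\ge\left(1+\frac1{\sqrt n}-\frac1{\sqrt p}\right)^2
 \qquad\text{for every }a\in\Gamma.
\]
\end{lemma}

\begin{proof}
Put $t=p^{-1/2}$, and for a weight $w$ let
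$f_w(a)=t+\E_s\,w(s)\chi(a-s)$. The weights with $f_w\ge0$ on $\Gamma$
form a compact set. Choose $w_+$ in this set to maximize
$\prod_{b\in\Gamma}f_w(b)$, and write $f=f_{w_+}$. The constant weight
has $f_w=t$, so the maximum is positive, and hence $f>0$ on $\Gamma$.
By \eqref{eq:Z},
\[
 Z_+(a)=1-t+f(a).
\]

Fix $s\in\F_p$. Replacing $w_+$ by the weight
$(1-h)w_++hp\mathbf1_{\{s\}}$ changes $f(b)$ to
$(1-h)f(b)+h(t+\chi(b-s))$, which stays positive on $\Gamma$ for small
$h\ge0$. The product cannot increase, so its logarithmic derivative at
$h=0$ is at most zero:
\[
 \sum_{b\in\Gamma}\frac{t+\chi(b-s)}{f(b)}-n\le0.
\]
With $u(b)=1/(nf(b))$ and $U=\sum_{b\in\Gamma}u(b)$, this says that
\[
 w_-(s):=1-\sum_{b\in\Gamma}u(b)\chi(b-s)\ge tU>0
 \qquad(s\in\F_p).
\]
By \eqref{eq:orth}, $w_-$ has mean $1$. Thus $w_-$ is a weight, and
$tU\le1$. For $a\in\Gamma$, equations \eqref{eq:Z} and \eqref{eq:orth}
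now give
\[
 Z_-(a)=1+u(a)-t^2U\ge1-t+u(a).
\]
Since $f(a)u(a)=1/n$, the Cauchy--Schwarz inequality yields
\[
 Z_+(a)Z_-(a)\ge\bigl(1-t+f(a)\bigr)\bigl(1-t+u(a)\bigr)
 \ge\left(1-t+\frac1{\sqrt n}\right)^2.\qedhere
\]
\end{proof}

\subsection{From weights to the integers}
It remains to multiply the local weights and count. The count is the
weighted pigeonhole argument of \cite[Section~4.2]{CMPY}, taken over
complete periods.

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Let $G$ be the product over $p\mid Q$ in the statement. For each
$p\mid Q$, take weights $w_{+,p},w_{-,p}$ from Lemma~\ref{lem:local}
with $\Gamma=A_p$, and set
$w_\varepsilon=\prod_{p\mid Q}w_{\varepsilon,p}$. By the Chinese
remainder theorem, $w_\varepsilon$ is a weight modulo $Q$, and
$Z_\varepsilon$ is the product of the corresponding local functions.
Hence
\begin{equation}\label{eq:gain}
 Z_+(a)+Z_-(a)\ge2\sqrt{Z_+(a)Z_-(a)}\ge2G\qquad(a\in A).
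\end{equation}

Let $L$ be the multiple of $Q$ with $\sqrt N\le L<\sqrt N+Q$, and fix a
sign $\varepsilon$. As $(a,x)$ runs over $A\times[L]$, the number
$a-\varepsilon x^2$ takes each value at most $M(A)$ times. These values
lie in an interval of $2L^2$ consecutive integers, on which
$w_\varepsilon$ has sum $2L^2$ because $Q\mid L$. Therefore
\[
 L\sum_{a\in A}Z_\varepsilon(a)
 =\sum_{a\in A}\sum_{x=1}^{L}w_\varepsilon(a-\varepsilon x^2)
 \le2L^2M(A).
\]
Adding these bounds for the two signs and using \eqref{eq:gain}, we get
$G|A|\le2LM(A)$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y=\frac14\log N$, and let $Q$ be the product of the primes $p\le y$
with $p\equiv3\pmod4$. There are $(1+o(1))y/(2\log y)$ such primes
\cite[Chapters~20 and~22]{Davenport}, so partial summation gives
\[
 Q=N^{1/8+o(1)}\le\sqrt N,\qquad
 \sum_{p\mid Q}\frac1{\sqrt p}
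 =\left(\frac12+o(1)\right)\frac{\sqrt{\log N}}{\log\log N}.
\]
Since $|A_p|\le p/2+C$, the factor at $p$ in Theorem~\ref{thm:sieve} has
logarithm at least $(\sqrt2-1)p^{-1/2}-O_C(1/p)$. The error terms sum to
$O_C(\log y)$, and so
\[
 M(A)\ge\frac\alpha4\exp\left(
 \left(\frac{\sqrt2-1}2-o(1)\right)\frac{\sqrt{\log N}}{\log\log N}
 \right),
\]
where the $o(1)$ depends only on $N$ and $C$. As $(\sqrt2-1)/2>1/5$, the
theorem follows.
\end{proof}

\begin{remark}
If the residue condition is known only for $p\le\theta\log N$, with
$0<\theta<1/4$ fixed, then taking $y=\theta\log N$ gives
Theorem~\ref{thm:main} with $2\sqrt\theta/5$ in place of $1/5$. The
condition may also be weakened to $|A_p|\le(1-\delta)p$ for a fixed
$0<\delta<1$, at the cost of a constant depending on $\delta$, since the
factor at $p$ is then at least $1+\delta/(2\sqrt p)$. The further
results of \cite{CMPY}, including those for $\delta\to0$ and for longer
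ranges of primes, are not reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CoverThomas}
T.~M. Cover and J.~A. Thomas, \emph{Elements of information theory},
2nd ed., Wiley, Hoboken, NJ, 2006.

\bibitem{CrootLev}
E.~Croot and V.~F. Lev, \emph{Open problems in additive combinatorics},
Additive combinatorics, CRM Proc. Lecture Notes, vol.~43, Amer. Math.
Soc., Providence, RI, 2007, pp.~207--233.

\bibitem{CMPY}
E.~Croot, J.~Mao, C.~Pohoata, and C.~H. Yip, \emph{A sharp inverse
theorem for the quadratic large sieve}, arXiv:2607.15311, 2026.

\bibitem{Davenport}
H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Graduate
Texts in Mathematics, vol.~74, Springer, New York, 2000.

\bibitem{Gallagher}
P.~X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971),
77--81.

\bibitem{GreenHarper}
B.~Green and A.~J. Harper, \emph{Inverse questions for the large sieve},
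Geom. Funct. Anal. \textbf{24} (2014), 1167--1203.

\bibitem{Hanson}
B.~Hanson, \emph{Additive correlation and the inverse problem for the
large sieve}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020),
211--217.

\bibitem{HV}
H.~A. Helfgott and A.~Venkatesh, \emph{How small must ill-distributed
sets be?}, Analytic number theory, Cambridge Univ. Press, Cambridge,
2009, pp.~224--234.

\bibitem{Lozanovskii}
G.~Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J.
\textbf{10} (1969), 419--431.

\bibitem{Montgomery}
H.~L. Montgomery, \emph{The analytic principle of the large sieve},
Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem{Nash}
J.~F. Nash, Jr., \emph{The bargaining problem}, Econometrica \textbf{18}
(1950), 155--162.

\bibitem{Walsh}
M.~N. Walsh, \emph{The inverse sieve problem in high dimensions}, Duke
Math. J. \textbf{161} (2012), 2001--2022.

\end{thebibliography}
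\end{document}
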